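\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tev}{\hbox{ TeV}}
\newcommand{\gev}{\hbox{ GeV}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Unitarity after the Higgs-Boson Discovery:\\ The Optimal Scale for a Non-Analytic Higgs Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the Higgs potential contains a term of strength $\epsilon$ that is singular at $H^\dagger H=0$, perturbation theory fails at an energy of about $\Lambda\sqrt{\ln(1/\epsilon)}$. The multiparticle reactions used in the standard analyses give $\Lambda=4\sqrt2\,\pi v$ or $\Lambda=2\pi v$, where $v=246\gev$. This article optimizes over all initial and final states, in the usual massless Born approximation, and proves that the exact coefficient is $\Lambda=4v$. A family of amplitudes that comes close to the optimum can be written in closed form. It lowers the unitarity limit for a doubled cubic self-coupling, with no other change in the potential, from $3.8$ to $2.9\tev$. For an electron mass that is independent of the Higgs field it gives $5.4\tev$, where two-particle collisions had given $107\tev$.
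\end{abstract}

\section{Introduction}

In a survey written as the second run of the Large Hadron Collider began~\cite{Quigg}, Quigg recalled how partial-wave unitarity had pointed to the TeV scale~\cite{LQT}, and listed what remained to be learned about the Higgs boson. He judged two items on that list to be especially hard to measure: the self-coupling and the coupling to electrons. Both are still open. The ATLAS and CMS combination allows the cubic coupling to lie between $-0.71$ and $6.1$ times its standard-model value~\cite{HH}.

The survey does not say at what energy new physics would have to appear if either coupling were nonstandard. Later work has shown that the answer depends on analyticity. A modification that is a polynomial in the doublet $H$ can have its origin at a very high scale. One that is singular at $H=0$ cannot, because it generates vertices with arbitrarily many legs, suppressed only by powers of $v$~\cite{FR,CL,CCLS}. The limits in the singular case have been obtained from selected reactions, and the best possible limit has not been known.

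The first aim of this paper is to determine that limit for the Higgs potential, at leading order in $\ln(1/\epsilon)$. The second is to extract improved numerical bounds for the self-coupling and for the electron mass. All of the results concern tree amplitudes in the high-energy limit, the setting of the earlier work.

\section{The Higgs Potential}

\subsection{The potential in the effective theory}

At high energies the longitudinal weak bosons may be replaced by Goldstone fields~\cite{LQT,CG}. Write $\phi=(h,G_1,G_2,G_3)$ and
\begin{equation}
H=\frac1{\sqrt2}\begin{pmatrix}G_1+iG_2\\ v+h+iG_3\end{pmatrix},\qquad
u\equiv\frac{2H^\dagger H}{v^2}=(1+\xi)(1+\xi^\dagger)+\frac{G_1^2+G_2^2}{v^2},\qquad
\xi\equiv\frac{h+iG_3}{v}.
\label{eq:u}
\end{equation}
The complex field $\xi$ annihilates a quantum that I call $A$ and creates its antiparticle $B$. Each is a superposition of $h$ and $Z_L$.

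Keep the kinetic terms standard and add $\epsilon\,U(u)$ to the potential, with $U$ analytic near the vacuum value $u=1$. Familiar singular examples are $u^2\ln u$, from loops of particles that owe their mass to the Higgs field, and $u^{1/2}$ or $u^{2/3}$, from other sources of symmetry breaking~\cite{FR}. A fractional shift $\delta_3$ of the $h^3$ coupling alone corresponds to
\begin{equation}
\epsilon\,U=\tfrac12\delta_3m_h^2v^2(\sqrt u-1)^3 .
\label{eq:cubic}
\end{equation}

When masses and standard-model couplings are neglected, the scattering operator is $S=1+i\epsilon T+O(\epsilon^2)$, with
\begin{equation}
T=-\int d^4x\,\no{U(u(x))}\,.
\end{equation}
Here $U$ is expanded about $\phi=0$, and we keep the terms that describe scattering, which have at least two annihilation and two creation operators. Perturbation theory is reliable only if $\epsilon T$ is small on \emph{every} state. This is the criterion of Falkowski and Rattazzi~\cite{FR}. Accordingly, define
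\begin{equation}
\tau(E)=\|\Pi_E\,T\,\Pi_E\|,\qquad E_*(\epsilon)=\inf\{E:\ \epsilon\,\tau(E)>1\},
\end{equation}
where $\Pi_E$ projects on states of energy at most $E$ that contain $N\le(E/v)^3$ quanta.\footnote{Some cap on $N$ is needed, because even a quartic coupling gives matrix elements of order $N^2$ between states of arbitrarily soft quanta. Any power of $E$ greater than two would serve. Replacing the threshold $1$ by $2$ or $\pi$ does not affect the asymptotic results. By Lorentz invariance, $E$ may be read as the c.m.\ energy.} The norm includes transitions in which some of the quanta are spectators.

\subsection{What earlier studies have found}

A family of matrix elements that grows as $\exp(E^2/\Lambda^2)$ implies $E_*\lesssim\Lambda\sqrt{\ln(1/\epsilon)}$, so a smaller $\Lambda$ is a stronger result.

Falkowski and Rattazzi summed the reactions $GG\to h^n$. Their Eq.~(21) corresponds to $\Lambda=4\sqrt2\,\pi v$, and they remarked that better states must exist~\cite{FR}. Chang and Luty introduced normalized $s$-wave states with many incoming particles~\cite{CL}. The large-$n$ limit of their reactions $Z_Lh^n\to Z_Lh^n$ gives $\Lambda=2\pi v$. Cohen, Craig, Lu, and Sutherland used the Cauchy--Hadamard theorem to relate the cutoff to the nearest singularity in the complex $h$ plane~\cite{CCLS}. Alonso, Chattopadhyay, and Ingoldby recently summed over all final states, and left open the optimal choice of initial flavors~\cite{ACI}. The disconnected contributions to multiparticle amplitudes were singled out for further study in Ref.~\cite{ACCL}.

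\subsection{What the best states achieve}

Consider first the reaction $nA\to mB$, with $n,m\ge2$ and $k=n+m$. No particle can be a spectator, since the incoming and outgoing species are orthogonal. Only the vertex $\xi^k$ contributes. Because $u$ is \emph{linear} in $\xi$ when the other fields vanish, the invariant amplitude is $-\epsilon\,U^{(k)}(1)(\sqrt2/v)^k$. The massless phase-space volume is
\begin{equation}
\Phi_n=\frac{(E/4\pi)^{2n-4}}{8\pi\,(n-1)!\,(n-2)!}\,.
\end{equation}
Between the normalized $s$-wave states of Ref.~\cite{CL}, the matrix element is therefore
\begin{equation}
|\epsilon T_{mn}|=\epsilon\,|U^{(k)}(1)|\left(\frac{\sqrt2}{v}\right)^{k}\sqrt{\frac{\Phi_n\Phi_m}{n!\,m!}}\,.
\label{eq:holo}
\end{equation}
It is an off-diagonal element of $S$, and unitarity does not allow it to exceed $1$.

Let $\rho$ be the radius of convergence of $U$ about $u=1$. For any $\rho'>\rho$, we have $|U^{(k)}(1)|\ge k!/\rho'^{\,k}$ for infinitely many $k$. Take $n=\lfloor k/2\rfloor$ and $E^2=\pi^2v^2\rho'^2k$. Stirling's formula then gives $|T_{mn}|\ge e^{k/2}$, up to a power of $k$. Hence
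\begin{equation}
\limsup_{E\to\infty}\frac{\ln\tau(E)}{E^2}\ge\frac1{2\pi^2v^2\rho^2}\,.
\label{eq:general}
\end{equation}
Any singularity at the origin makes $\rho\le1$, so that $\Lambda\le\sqrt2\,\pi v$. The gain over earlier work has a simple origin. Along the $h$ axis the singularity is a distance $v$ from the vacuum, but the complex point $h=-v/2$, $G_3=iv/2$ also has $u=0$, and is only $v/\sqrt2$ away.

For the potential (\ref{eq:cubic}), $|(d/du)^k(\sqrt u-1)^3|=3(2k-4)(2k-5)!!/2^k$ at $u=1$. Equation~(\ref{eq:holo}) becomes
\begin{equation}
|\epsilon T_{nn}|=|\delta_3|\,\frac{3m_h^2}{4\pi v^2}\,a_n\left(\frac{E}{4\pi v}\right)^{2n-4},\qquad
a_n=\frac{(4n-5)!!}{2^n\,n!\,[(n-2)!]^2}\,.
\label{eq:an}
\end{equation}
Table~\ref{tab:cubic} compares the resulting limits with those of Chang and Luty, using the same criterion and the same number of incoming particles.

\begin{table}[ht]
\centering
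\caption{Unitarity limits for a modification of the $h^3$ coupling alone, with $m_h=125\gev$. The last column measures the importance of the neglected masses.\label{tab:cubic}}
\smallskip
\begin{tabular}{cccccc}
\hline
$|\delta_3|$ & $n$ & $a_n$ & Ref.~\cite{CL} & Eq.~(\ref{eq:an}) & $nm_h/E$\\
\hline
10 & 4 & 6.77 & $2.8\tev$ & $2.2\tev$ & 0.23\\
1 & 7 & 34.0 & $3.8\tev$ & $2.9\tev$ & 0.30\\
0.1 & 10 & 36.7 & $4.6\tev$ & $3.4\tev$ & 0.37\\
0.01 & 12 & 21.8 & $5.2\tev$ & $3.8\tev$ & 0.39\\
\hline
\end{tabular}
\end{table}

These states are not quite optimal. Spectators in the same modes as the active quanta provide a Bose enhancement, which multiplies the exponent by $\sum_{n\ \rm odd}n^{-2}=\pi^2/8$. Nothing further can be gained.

\medskip\noindent\textbf{Theorem.} \emph{Let $U$ be holomorphic in the plane cut along $(-\infty,0]$, and suppose that it has no holomorphic continuation to a neighborhood of $u=0$. Then}
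\begin{equation}
\limsup_{E\to\infty}\frac{\ln\tau(E)}{E^2}=\frac1{16v^2}\,,\qquad\hbox{\emph{and consequently}}\qquad
\liminf_{\epsilon\to0}\frac{E_*(\epsilon)}{\sqrt{\ln(1/\epsilon)}}=4v\,.
\label{eq:main}
\end{equation}
\emph{If $U$ is also a finite sum of terms $u^\nu(\ln u)^m$, with real $\nu$ and integer $m\ge0$, both are ordinary limits.}

\medskip
The last case covers all the examples named above. The second equality in (\ref{eq:main}) follows from the first and the definition of $E_*$. I prove the first as a pair of inequalities, using $C$ for constants that do not depend on the energy.

\subsection{Why no state does better}\label{sec:upper}

We begin with the norm of a damped exponential.\footnote{Energy-damped norms of pointlike fields are a standard tool of algebraic field theory~\cite{FH}. The sums over $n$ below describe a chain of sources spaced by $\beta$ in Euclidean time, as in the periodic-instanton approach to the most probable transition at fixed energy~\cite{KRT}.} Let $\Gamma=e^{-\beta P^0/2}$ and $q=e^{-\beta\omega}$, and let a bare $\int$ denote integration with $d^3p/[(2\pi)^32\omega]$. Let $a(g)=\int\bar g\cdot a$, and let $D(\alpha)$ be the unitary operator that creates the coherent state $|\alpha\rangle$. For one-particle wave functions $f$ and $g$,
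\begin{equation}
\Gamma\,e^{a^\dagger(f)}e^{a(g)}\,\Gamma=e^{\Sigma}\,D(\alpha')\,\Gamma^2D(\alpha)^\dagger,\qquad
\alpha'=\frac{q^{1/2}(f+qg)}{1-q^2},\qquad \alpha=\frac{q^{1/2}(g+qf)}{1-q^2},
\label{eq:disp}
\end{equation}
where $\Sigma=\frac12\|\alpha\|^2+\frac12\|\alpha'\|^2-\langle\alpha',q\alpha\rangle$. To check this, move all creation operators to the left. The right side becomes $e^{a^\dagger(\alpha'-q\alpha)}\Gamma^2e^{a(\alpha-q\alpha')}$, and the two arguments are $q^{1/2}f$ and $q^{1/2}g$. Since $\|\Gamma\|=1$, the norm of (\ref{eq:disp}) is $e^{\re\Sigma}$, with
\begin{equation}
\re\Sigma=\frac12\int\frac{q\,(|f|^2+|g|^2)}{1-q^2}+\re\int\frac{q^2\,\bar g\cdot f}{1-q^2}\,.
\end{equation}

Write $\phi_+$ and $\phi_-$ for the annihilation and creation parts of $\phi(0)$. They correspond to constant wave functions.\footnote{For constant $f$ and $g$, the functions $\alpha$ and $\alpha'$ need an infrared cutoff to be normalizable. A sufficiently low cutoff does not change matrix elements between states with finitely many quanta whose wave functions vanish near $p=0$. These states are dense, and $\re\Sigma$ converges as the cutoff is removed, so the bound survives.} From $\int q^n=1/(4\pi^2n^2\beta^2)$ we obtain
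\begin{equation}
\int\frac{q}{1-q^2}=\frac1{32\beta^2},\qquad \int\frac{q^2}{1-q^2}=\frac1{96\beta^2}\,.
\end{equation}
For $J\in\mathbb C^4$ and $s,s'\in[0,1]$, choose $f=s'J$ and $g=s\bar J$. Then $\beta^2\re\Sigma=(s^2+s'^2)|J|^2/64+ss'\re(J\cdot J)/96$. This is convex in $(s,s')$, and comparison of the corners shows that it is largest at $s=s'=1$. Thus
\begin{equation}
\big\|\Gamma\,e^{s'J\cdot\phi_-}e^{sJ\cdot\phi_+}\,\Gamma\big\|\le e^{r^2/\beta^2},\qquad
r^2\equiv\frac{|\re J|^2}{24}+\frac{|\im J|^2}{48}\,.
\label{eq:norm}
\end{equation}
Any operator $X$ satisfies $\|\Pi_EX\Pi_E\|\le e^{\beta E}\|\Gamma X\Gamma\|$. Minimizing over $\beta$, we find
\begin{equation}
\big\|\Pi_E\,e^{s'J\cdot\phi_-}e^{sJ\cdot\phi_+}\,\Pi_E\big\|\le\exp\!\big[3(rE/2)^{2/3}\big].
\label{eq:normE}
\end{equation}

Next we write the potential as a superposition of exponentials. Treat $\phi$ as a point of $\mathbb C^4$, fix $\Lambda<4v$, and consider the ellipsoid
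\begin{equation}
\Omega=\{\phi:\ 24|\re\phi|^2+48|\im\phi|^2<\Lambda^2\}.
\end{equation}
On its closure, the Schwarz inequality gives $|\re\phi|+|\im\phi|\le\Lambda/4<v$. It follows that $v^2\re u\ge(v-|\re\phi|)^2-|\im\phi|^2>0$, so $F(\phi)=U(u)$ is holomorphic there.

The Cauchy--Leray formula for a smooth convex domain in $\mathbb C^4$~\cite{Range} states that, for $\phi\in\Omega$,
\begin{equation}
F(\phi)=\int_{\partial\Omega}dS(b)\,\frac{M(b)\,F(b)}{[\nu(b)\cdot(b-\phi)]^4}\,.
\end{equation}
Here $M$ is bounded and $\nu(b)=24\re b-48\,i\im b$ is the complex gradient of the function that defines $\Omega$. Convexity makes the real part of the bracket positive. We may therefore use $y^{-4}=\frac16\int_0^\infty dt\,t^3e^{-ty}$ and put $J=t\nu$. Since $r=t\Lambda$ and $\re(J\cdot b)=\Lambda r$, the result is
\begin{equation}
F(\phi)=\int d\mu(J)\,e^{J\cdot\phi},
\label{eq:laplace}
\end{equation}
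where the distribution of $r$ under $|\mu|$ is at most $Cr^3e^{-\Lambda r}dr$. The Taylor coefficients of $F$ are the moments of $\mu$, and only finitely many of them enter $\Pi_ET\Pi_E$.

It remains to integrate over spacetime. The scattering terms in $\no{e^{J\cdot\phi}}$ are
\begin{equation}
\int_0^1\!ds\int_0^1\!ds'\,(1-s)(1-s')\,(J\cdot\phi_-)^2\,e^{s'J\cdot\phi_-}e^{sJ\cdot\phi_+}\,(J\cdot\phi_+)^2 .
\end{equation}
For a single normalized species, $\int d^4x\,\phi_-^2\phi_+^2$ is a two-body operator. On two particles it is $2\Phi_2=1/4\pi$ times the $s$-wave projector. Hence a normalized state $\psi$ with at most $N$ quanta obeys
\begin{equation}
\int d^4x\,\|(J\cdot\phi_+(x))^2\psi\|^2\le|J|^4N^2/8\pi .
\end{equation}
Annihilation operators raise neither the energy nor $N$. We can thus apply (\ref{eq:normE}) at each $x$ and then the Schwarz inequality in $x$, to obtain
\begin{equation}
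\tau(E)\le C(E/v)^6\int_0^\infty dr\,r^7\exp\!\big[3(rE/2)^{2/3}-\Lambda r\big].
\end{equation}
For any $\Lambda'<\Lambda$, the maximum over $r$ of $3(rE/2)^{2/3}-\Lambda'r$ is $E^2/\Lambda'^2$. Therefore $\tau(E)\le C(E/v)^6e^{E^2/\Lambda'^2}$. Letting $\Lambda'$ approach $4v$ proves that the upper limit in (\ref{eq:main}) is at most $1/16v^2$.

\subsection{Why some states do as well}\label{sec:lower}

Fix a small number $\eta\le0.01$. For each large integer $k$, set
\begin{equation}
E=v\sqrt{8k},\qquad \beta=k/E,\qquad\hbox{so that}\qquad 8v^2\beta^2=k .
\label{eq:scale}
\end{equation}
Let $\Pi$ project on states made only of $A$ and $B$ quanta, with $N\le(E/v)^3-2$, whose total four-momentum lies within Euclidean distance $\eta E$ of $(E,\mathbf 0)$. We shall need a second small number $\kappa\le0.01$, to be chosen after $\eta$. The argument has four steps.

\medskip\noindent\emph{Reduction to a local operator.}
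Add two $G_1$ quanta to the initial state and two $G_2$ quanta to the final state, in $s$-wave packets $\sigma$ and $\sigma'$. By (\ref{eq:u}), for $\psi$ and $\psi'$ in the range of $\Pi$,
\begin{equation}
\langle\psi'\sigma'|T|\psi\,\sigma\rangle=-\frac1{v^4}\int d^4x\,\bar g'(x)g(x)\,\langle\psi'|O(x)|\psi\rangle,\qquad
O=\no{U''\big((1+\xi)(1+\xi^\dagger)\big)}\,,
\end{equation}
where $g=\langle0|G_1^2|\sigma\rangle$ and $g'=\langle0|G_2^2|\sigma'\rangle$. The Fourier transform $\hat g$ may be any square-integrable function supported in the forward cone, and $\|\sigma\|^2=4\pi\int d^4x\,|g|^2$.

Take $\hat g$ and $\hat g'$ to be the indicator functions of balls of radii $\eta E$ and $3\eta E$, both centered on $(5\eta E,\mathbf 0)$. Both balls lie inside the cone. The momentum transferred between $\psi$ and $\psi'$ is at most $2\eta E$. For all such transfers, the Fourier transform of $\bar g'g$ has the same value $I=\int d^4x\,|g|^2$. The matrix element is thus $-I\langle\psi'|O(0)|\psi\rangle/v^4$, while $\|\sigma\|\|\sigma'\|=36\pi I$. The total energies are at most $(1+9\eta)E$, so
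\begin{equation}
\|\Pi\,O(0)\,\Pi\|\le36\pi v^4\,\tau\big((1+9\eta)E\big).
\end{equation}

Expand $O(0)=\sum c_{mj}\no{\xi^m\xi^{\dagger j}}$. Two factors with positive real part cannot have a product on the cut. The function $U''((1+z)(1+w))$ is therefore holomorphic for $|z|,|w|<1$, and $|c_{mj}|\le Ce^{\kappa(m+j)}$. The rotation $\xi\to e^{i\vartheta}\xi$ is unitary and commutes with $\Pi$. Averaging over it with weight $e^{-ik\vartheta}$ isolates $O_k=\sum_jc_{k+j,j}\no{\xi^{k+j}\xi^{\dagger j}}$, and gives
\begin{equation}
\|\Pi\,O_k\,\Pi\|\le36\pi v^4\,\tau\big((1+9\eta)E\big).
\label{eq:probe}
\end{equation}

\medskip\noindent\emph{Estimates for monomials.}
For the operator $\no{e^{J_1\xi+J_2\xi^\dagger}}$, the quantity in (\ref{eq:norm}) is $r^2=(|J_1|^2+|J_2|^2+\frac23\re J_1J_2)/16v^2$. Put $\ell=m+j$ and $\theta=1-4mj/3\ell^2$. Apply Cauchy's inequality on the circles $|J_1|=\lambda m$, $|J_2|=\lambda j$, with $\lambda^2=8v^2\beta^2/\ell\theta$. Using $m!\,j!\le e^2\ell\,m^mj^je^{-\ell}$, we find, for any $\beta$,
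\begin{equation}
\big\|\Gamma\no{\xi^m\xi^{\dagger j}}\Gamma\big\|\le e^2\ell\left(\frac{\ell\theta}{8e\,v^2\beta^2}\right)^{\ell/2}.
\label{eq:mono}
\end{equation}

Split $O_k=O^<+O^>$ according as $t=j/k$ is at most $\frac12$ or greater than $\frac12$. In $O^<$ we have $\ell\le2k$ and
\[
\frac{\ell\theta}k=1+2t-\frac{4t(1+t)}{3(1+2t)}\le1+t .
\]
With $\beta$ given by (\ref{eq:scale}), the logarithm of the last factor in (\ref{eq:mono}) is then at most $\frac k2(1+2t)(t-1)\le-\frac k2$. Summing over $j$ gives
\begin{equation}
\|\Gamma\,O^<\,\Gamma\|\le Ck^2e^{2\kappa k}e^{-k/2}.
\label{eq:less}
\end{equation}

In $O^>$ we have $\ell>2k$ and $\theta\le\frac34$. For each of these terms, use (\ref{eq:mono}) with $\beta=\ell/[(1+\eta)E]$ instead, and remove the damping at a cost $e^{\ell}$. Because $\frac34(1+\eta)^2e^{2\kappa}<0.8$, the norm of the term between projectors $\Pi$ is at most
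\[
C\ell\,(0.8\,ek/\ell)^{\ell/2}\le C\ell\,(0.4\,e)^k(0.4)^{(\ell-2k)/2}.
\]
Since $0.4\,e<e^{1/10}$,
\begin{equation}
\|\Pi\,O^>\,\Pi\|\le Ck\,e^{k/10}.
\label{eq:more}
\end{equation}

\medskip\noindent\emph{The trial states.}
Return to the $\beta$ of (\ref{eq:scale}). Equation~(\ref{eq:disp}) suggests the coherent states with components
\begin{equation}
(\alpha_A,\alpha_B)=(\gamma,q\gamma),\qquad(\alpha'_A,\alpha'_B)=(q\gamma,\gamma),\qquad
\gamma=\frac{\sqrt2\,k}{v}\,\frac{q^{1/2}}{1-q^2}\,\Theta(\beta\omega-y_0),
\end{equation}
where $y_0>0$ is an infrared cutoff. Coherent states are eigenstates of the annihilation operators, and $\langle\alpha'|\Gamma^2|\alpha\rangle=\exp[-\int\gamma^2(1-q^2)]$. This yields
\begin{equation}
\langle\alpha'|\Gamma\no{\xi^m\xi^{\dagger j}}\Gamma|\alpha\rangle=z^mw^je^{-kz/2},\qquad
z=\frac4{\pi^2}\int_{y_0}^\infty\frac{y\,dy}{\sinh y},\qquad
w=\frac8{\pi^2}\int_{y_0}^\infty\frac{y\,dy}{e^{2y}-1}\,.
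\label{eq:coh}
\end{equation}
The numbers $z$ and $w$ are independent of $k$. They increase to $1$ and $\frac13$ as $y_0\to0$.

In either state the quanta form an isotropic Poisson process, whose intensity in $y=\beta\omega$ is
\[
k\,\frac2{\pi^2}\,\frac{y\cosh y}{\sinh^2y}\,dy\qquad(y>y_0).
\]
The mean of $\beta P^0/k$ tends to $1$ as $y_0\to0$, and the mean three-momentum vanishes. For $|\lambda|\le\frac12$, each component of the four-momentum obeys $\ln\langle e^{\lambda\beta P^\mu}\rangle\le\lambda\beta\langle P^\mu\rangle+C\lambda^2k$, with $C$ independent of $y_0$. The number of quanta is Poisson distributed with mean proportional to $k$, far below the cap of order $k^{3/2}$. Chernoff's inequality therefore gives, for all sufficiently small $y_0$,
\begin{equation}
\|(1-\Pi)|\alpha\rangle\|+\|(1-\Pi)|\alpha'\rangle\|\le Ce^{-ck},
\label{eq:tail}
\end{equation}
where $c>0$ depends only on $\eta$. Now choose $\kappa<c/5$, and then fix $y_0$ so small that $z\ge e^{-\kappa}$.

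\medskip\noindent\emph{The singularity.}
Let $p=zw<\frac13$ and $L_k=\sum_{j\ge0}c_{k+j,j}\,p^j$. These are the Laurent coefficients of
\begin{equation}
U''\big((1+\zeta)(1+p/\zeta)\big),\qquad p<|\zeta|<1 .
\label{eq:laurent}
\end{equation}
At $\zeta=-1$ the argument of $U''$ vanishes, and its derivative is $1-p\ne0$. If $\limsup|L_k|^{1/k}$ were less than $1$, the series would continue (\ref{eq:laurent}) through $\zeta=-1$. That would continue $U''$, and hence $U$, through $u=0$, contrary to hypothesis. So $|L_k|\ge e^{-\kappa k}$ for infinitely many $k$.

The terms with $j>k/2$ contribute at most $Ce^{2\kappa k}3^{-k/2}$ to $L_k$. For large $k$ in our sequence, (\ref{eq:coh}) then implies
\begin{equation}
|\langle\alpha'|\Gamma\,O^<\,\Gamma|\alpha\rangle|\ge\tfrac12\,e^{-k/2-2\kappa k}.
\end{equation}
By (\ref{eq:less}) and (\ref{eq:tail}), inserting $\Pi$ on both sides of $O^<$ changes this matrix element by at most $Ck^2e^{-k/2+2\kappa k-ck}$. The change is negligible because $c>4\kappa$. On the range of $\Pi$ we have $\Gamma^2\le e^{-(1-\eta)k}$, so
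\begin{equation}
\|\Pi\,O^<\,\Pi\|\ge\tfrac14\,e^{(1/2-\eta-2\kappa)k}.
\end{equation}
This overwhelms (\ref{eq:more}). Combining it with (\ref{eq:probe}) and $k=E^2/8v^2$, we reach
\begin{equation}
\limsup_{E\to\infty}\frac{\ln\tau(E)}{E^2}\ge\frac{1-2\eta-4\kappa}{16v^2(1+9\eta)^2}\,.
\end{equation}
Both $\eta$ and $\kappa$ may be taken arbitrarily small, which establishes (\ref{eq:main}).

Finally, suppose that $U$ is a finite sum of powers and logarithms. The only singularity of (\ref{eq:laurent}) on $|\zeta|=1$ is then an algebraic-logarithmic one at $\zeta=-1$. Singularity analysis~\cite{FS} makes $|L_k|$ asymptotic to a nonzero constant times a power of $k$ times a power of $\ln k$. The lower bound thus holds for every large $k$. Since $\tau$ is monotonic and successive energies (\ref{eq:scale}) have a ratio tending to $1$, the limits exist. This completes the proof.

\section{Beyond the Higgs Potential}

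The reactions without spectators also bear on the origin of the electron's mass. Suppose that this mass does not depend on the Higgs field at all. Gauge invariance then requires the electron to couple to $H/\sqrt{H^\dagger H}$. Omitting the charged Goldstone fields,
\begin{equation}
\mathcal L=-m_e\,\bar e_{\rm L}e_{\rm R}\,(1+\xi)^{1/2}(1+\xi^\dagger)^{-1/2}+\hbox{h.c.}
\label{eq:yuk}
\end{equation}
Appelquist and Chanowitz bounded the scale of such a mass term using annihilation into two weak bosons~\cite{AC}. Maltoni, Niczyporuk, and Willenbrock drew attention to final states with many bosons~\cite{MNW}. Dicus and He included the exact phase space and obtained $107\tev$ for the electron~\cite{DH}. Those analyses used two-particle initial states and external weak bosons. We can now use many incoming particles, and the Higgs boson as well.

Consider $e_{\rm R}+nB\to e_{\rm L}+nA$. At first order in $m_e$, only the term $\xi^{\dagger2n}$ in (\ref{eq:yuk}) contributes. The amplitude has magnitude
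\begin{equation}
\frac{m_e\,(4n-1)!!}{2^nv^{2n}}\;|\chi_{\rm L}^\dagger(p')\chi_{\rm R}(p)|,
\end{equation}
where the $\chi$ are two-component spinors. For either chirality, the phase-space average of $\chi\chi^\dagger$ in the c.m.\ frame is the unit matrix times the mean electron energy, $E/(n+1)$. A state whose wave function is one component of $\chi$ thus has squared norm $E\,\Phi_{n+1}/(n+1)!$, including the factor $1/n!$ for the identical bosons. The normalized $J=\frac12$ amplitude is
\begin{equation}
|\mathcal T_n|=\frac{m_e}{2v}\,b_n\left(\frac E{4\pi v}\right)^{2n-1},\qquad
b_n=\frac{(4n-1)!!}{2^n\,(n+1)!\,n!\,(n-1)!}\,.
\label{eq:bn}
\end{equation}
For $n=12$ we have $b_{12}=2.445$, while $2v/m_e=9.63\times10^5$. The condition $|\mathcal T_{12}|\le1$ gives
\begin{equation}
E\le1.75\times4\pi v=5.4\tev .
\end{equation}
At this energy $nm_h/E=0.28$. Larger $n$ lowers the limit slightly, but at the price of larger mass corrections.

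Equation~(\ref{eq:bn}) applies to any charged fermion if $m_e$ is replaced by the part of its mass that is independent of the Higgs field. I do not claim that it is optimal. The hypothesis is also stronger than the vanishing of the $he\bar e$ coupling alone, which a dimension-six operator can arrange with a far higher cutoff.

\section{Concluding Remarks}

For a Higgs potential whose only obstruction to analyticity is a cut ending at the symmetric point, the search for better scattering states is settled at leading exponential order. The coefficient of $\sqrt{\ln(1/\epsilon)}$ in the cutoff is $4v=0.98\tev$, compared with $4.4\tev$ from the reactions of Ref.~\cite{FR} and $1.5\tev$ from those of Ref.~\cite{CL}. It does not depend on the nature of the singularity. The explicit amplitudes (\ref{eq:holo}) come within about ten percent of it, and by (\ref{eq:general}) they apply to every potential that is singular at the origin.

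The results have three limitations. First, the theorem fixes the exponent and not the prefactor, and it takes the massless limit before the limit of small $\epsilon$. At realistic couplings one should use the finite-multiplicity formulas. Second, those formulas omit masses and diagrams with additional standard-model vertices, as do the published limits with which I compare them. Masses reduce the phase space and would raise the limits, somewhat more so at the lower energies found here. Third, polynomial modifications are not affected. If higher couplings may be adjusted freely, the limit for the cubic coupling remains about $13\tev/\sqrt{|\delta_3|}$~\cite{CL}.

Within these limitations, a shift of order unity in the cubic coupling alone, or an electron mass that owes nothing to the Higgs field, requires new particles or strong interactions at energies of a few TeV.

\end{document}
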